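\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Uniqueness and radial stability of relativistic stars in $f(R)$ dark energy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fluid stars with a cosmological horizon in metric $f(R)$ models that are close to general relativity at and above the de Sitter curvature. The Starobinsky and Hu--Sawicki models with small $1-f_R$ are examples. For matter with $\rho>3p$ we prove that each central pressure determines exactly one regular star. This star has as many growing radial modes as its general-relativistic counterpart, provided the latter has no zero mode. The estimates are uniform in $f$ and allow an arbitrarily large ratio between the stellar and cosmological densities. We also prove that a small but finite perturbation of the star can still produce a curvature singularity.
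\end{abstract}
\maketitle

\section{Introduction}

Metric $f(R)$ theories can accelerate the late Universe, and the chameleon mechanism~\cite{KW} can hide their extra degree of freedom in dense regions. The models of Starobinsky~\cite{Star} and of Hu and Sawicki~\cite{HS} were designed to do both. Their behavior in strong fields has been disputed. Frolov~\cite{Frolov} observed that infinite curvature lies at a finite distance in field space, and Kobayashi and Maeda~\cite{KM} concluded that relativistic stars cannot exist. Regular stars were then found numerically~\cite{BL,UH,Miranda}. Jaime, Pati\~no and Salgado~\cite{JPS} confirmed this by integrating the equations with $R$ as an unknown, which avoids the multivalued scalar potential. They left open the construction of a neutron star in a realistic de Sitter background, where the two densities differ by about 43 orders of magnitude. Garc\'ia and Salgado~\cite{GS} recently reported that even an arbitrary-precision code does not reach the density of the Sun.

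An equilibrium can describe a real star only if it is stable. Seifert~\cite{Seifert} gave a variational treatment of spherical perturbations in $f(R)$ gravity. The closest results to ours concern chameleon neutron stars with a power-law potential. De Aguiar and Mendes~\cite{AM} solved the radial perturbation equations numerically, and Dima, Bezares and Barausse~\cite{DBB} performed nonlinear evolutions. Both found stable stars, at parameters that the separation of scales kept far from the viable range. In general relativity (GR) the radial problem goes back to Chandrasekhar~\cite{Chandra} and to Ref.~\cite{HTWW}, and it is understood rigorously~\cite{HLR,HL}. We know of no corresponding proof for $f(R)$ dark energy models, nor of a proof that the shooting problem has only one solution. These models are a singular perturbation of GR. The scalar mass varies enormously between the core and the exterior, and the horizon recedes to infinity as the cosmological curvature tends to zero.

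This paper has three aims: 1) to prove that the star with a given central pressure is unique, after constructing it for an arbitrary hierarchy of scales; 2) to prove that it has exactly the radial instabilities of the GR star, so that stable relativistic stars exist in these models; 3) to mark the limits of this result, by showing that $\rho\ge3p$ is necessary in our class and that Frolov's singularity does form from data close to the star. All arguments are analytical.

\section{$f(R)$ theories of gravity}

We set $8\pi G_0=c=1$. The field equations are
\begin{equation}
f_RR_{ab}-\tfrac12fg_{ab}-(\nabla_a\nabla_b-g_{ab}\Box)f_R=T_{ab}.
\end{equation}
The matter is a barotropic fluid, described by its logarithmic enthalpy $h$, so that $dp/dh=\rho+p$. We assume that $\rho(h)$ is $C^1$ on the real line, that $\rho=p=0$ for $h\le0$, and that $d\rho/dh>0$ for $h>0$. This allows a polytropic surface layer with exponent between 1 and 2.

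Fix a central value $h_c>0$ for which the Tolman--Oppenheimer--Volkoff (TOV) star has finite radius, and take that radius as the unit of length. There is no restriction on its compactness. We assume
\begin{equation}\label{trace}
\rho-3p>0\qquad(0<h\le h_c),
\end{equation}
and we put $K=1+2\max_{[0,h_c]}|\rho-3p|$. The neutron gas of Ref.~\cite{OV} meets these conditions at every central pressure.

We call $f$ \emph{$\delta$-screened} if it has a de Sitter point $R_1$, with $2f(R_1)=R_1f_R(R_1)$ and $0<R_1\le\delta$, and if on an interval $J=[R_1/2,R_2)$ with $2K<R_2\le\infty$ it is smooth and satisfies
\begin{equation}\label{class}
|f_R-1|\le\delta,\qquad 0<Rf_{RR}\le\delta,\qquad f_{RRR}\le0 .
\end{equation}
No lower bound is placed on $R_1$ or on $f_{RR}$.

For Starobinsky's model, $f=R-\lambda R_*[1-(1+R^2/R_*^2)^{-\beta}]$, large $\lambda$ gives $R_1\simeq2\lambda R_*$. One can then take $R_2=\infty$ and $\delta$ of order $\max(\lambda^{-2\beta},R_1)$. The Hu--Sawicki and exponential models, and the logarithmic model of Ref.~\cite{Miranda}, likewise belong to the class when their dimensionless parameter is large. Taking $R_2$ finite, one may also add a small $R^2$ term, as in Ref.~\cite{ABS}.

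Below, $C$, $c>0$ and the constants in $O(\cdot)$ depend only on the equation of state and on $h_c$, and $\delta$ is small in terms of them. We write $a\asymp b$ for $cb\le a\le Cb$. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, \emph{uniformly in $f$}.

On $J$ the scalar-tensor map is single valued. We shall prove that our solutions never leave $J$, so the objection of Ref.~\cite{JPS} to this map does not arise. Define
\begin{equation}
u=-\tfrac12\ln f_R,\qquad \tilde g=e^{-2u}g,\qquad V=\frac{Rf_R-f}{2f_R^2},\qquad W=-V_u=\frac{2f-Rf_R}{f_R^2}.
\end{equation}
With $\tau=e^{4u}(\rho-3p)$ the field equations become
\begin{equation}
\tilde G_{ab}=e^{2u}T_{ab}+6\nabla_au\nabla_bu-\tilde g_{ab}\big[3(\tilde\nabla u)^2+V\big],\qquad 6\tilde\Box u=\tau-W .
\end{equation}
Let $u_1$ and $V_1=R_1/[4f_R(R_1)]$ be the values at $R_1$. From (\ref{class}) we get $dW/dR=1+O(\delta)$ and $V_{uu}=2f_R(dW/dR)/f_{RR}>0$. Thus $W$ decreases with $u$ and vanishes at $u_1$, and
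\begin{equation}\label{V}
|u|\le\delta,\qquad V_{uu}\ge W/\delta,\qquad 0\le V-V_1\le2\delta|W| .
\end{equation}
We define $u_K<u_1$ by $W(u_K)=K$.

\section{Static and spherically symmetric spacetimes}

Write
\begin{equation}\label{metric}
\tilde g=-\sigma^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1-\mu/r,\qquad e^\nu=\sigma\sqrt N,
\end{equation}
with $\mu(0)=0$ and $\sigma(0)=1$. Put $\varpi=e^{4u}(\rho+p)$, $P=r^2\sigma Nu'$ and $Y=r\sigma N$. The static equations are
\begin{align}
\mu'&=r^2(e^{4u}\rho+V+3Nu'^2),\label{mu}\\
\sigma'/\sigma&=r\varpi/(2N)+3ru'^2,\label{sig}\\
P'&=r^2\sigma(\tau-W)/6,\label{P}\\
h&=h_c+u(0)-u-\nu .\label{h}
\end{align}
They imply
\begin{equation}\label{nu}
\nu'=\frac r{2N}\Big(\frac\mu{r^3}+e^{4u}p-V+3Nu'^2\Big),
\end{equation}
and, in vacuum,
\begin{equation}\label{Y}
Y'=\sigma(1-r^2V),\qquad ru'=P/Y .
\end{equation}
We use (\ref{h}) for $r\le2$ and set $\rho=p=0$ beyond. The integrated equations are a contraction near $r=0$, so each $u(0)$ gives one solution with a regular center, which depends continuously on $u(0)$.

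A subscript $0$ denotes the TOV solution, obtained by setting $u=V=0$ in (\ref{mu}), (\ref{sig}) and (\ref{h}). It satisfies $h_0(1)=0$, $\mu_0(1)<1$, and $\nu_0'\ge cr$ on $[0,2]$.

By a \emph{star} we mean a static, spherically symmetric solution on a ball with the following properties. It has a regular center with $h(0)=h_c$. It has $0<h\le h_c$ in a smaller concentric ball and vacuum outside it. Its boundary is a regular nondegenerate Killing horizon. Finally, $R\in J$ throughout. We assume neither that it is close to the TOV star nor that its areal radius is monotonic.

\section{Analytical Results}

\begin{theorem}
There is $\delta_0>0$, depending only on the equation of state and on $h_c$, such that the following holds for every $\delta$-screened $f$ with $\delta\le\delta_0$.

(a) There is exactly one star. It extends smoothly through its horizon to $r=\infty$, where $R\to R_1$ and the metric is asymptotically de Sitter with $\Lambda_{\rm eff}=R_1/4$. On $r\le2$ its metric and enthalpy are within $C\delta$ of the TOV ones. Everywhere,
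\begin{equation}\label{Rbound}
|R-(\rho-3p)|\le C\delta^{1/3}.
\end{equation}

(b) Suppose that the TOV star has $n_u$ growing radial modes and no zero mode. Then the $f(R)$ star has exactly $n_u$ growing radial modes and no zero mode, and its growth rates differ from those of GR by $o(1)$. If $n_u=0$, the conserved energy of the linearized radial equations is coercive, with a constant independent of $f$.
\end{theorem}

As in Ref.~\cite{HL}, the perturbations obey the same equation of state as the background. We prove part (a) in Secs.~\ref{sA}--\ref{sC} and part (b) in Secs.~\ref{sD} and \ref{sE}.

\subsection{Interior estimates}\label{sA}

\begin{lemma}
Let a solution with a regular center satisfy $R\in J$ and $|W|\le K$ on $[0,r_1]$, where $r_1\le2$. On this interval $|u'|\le C\min(r,\sqrt\delta)$, and $\mu/r^3$, $\nu'/r$, $\nu$ and $h$ are within $C\delta$ of their TOV values. If $r_1=2$, then also
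\begin{equation}\label{track}
|W-\tau|\le C\delta^{1/3}\qquad(0\le r\le3/2).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} As long as $\mu/r^3$ and $\nu$ stay within a small fixed distance of their TOV values, we have $N\asymp\sigma\asymp1$. Equation (\ref{P}) then gives $|u'|\le Cr$ and $|u''|\le C$. If $|u'(r)|=a$, then $|u'|\ge a/2$ on an interval of length $ca$ ending at $r$. Since $|u|\le\delta$, this forces $a^2\le C\delta$. Hence $u$, $u'^2$ and $V$ are all $O(\delta)$.

Let $d(r)=\max_{[0,r]}|\nu-\nu_0|$. Integrating (\ref{mu}) gives $|\mu-\mu_0|/r^3\le C(d+\delta)$. Then (\ref{nu}) gives $d(r)\le C\delta+C\int_0^rd$. Gronwall's inequality closes the bootstrap and proves the first statement.

In particular, $\tau$ has Lipschitz constant at most $C$. Suppose that $\tau-W=2\epsilon>0$ at some $r_*\le3/2$. Choose $l=c\epsilon\le1/2$ so that $\tau$ varies by at most $\epsilon$ over a distance $l$.

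If $P(r_*)\ge0$, move outward. While $P\ge0$, $u$ increases and $W$ decreases, so $\tau-W\ge\epsilon$ and $P'\ge c\epsilon r^2$. Therefore $u'\ge c\epsilon(r-r_*)$ on $[r_*,r_*+l]$, and $u$ changes by at least $c\epsilon l^2$.

If $P(r_*)<0$, move inward. Again $u$ increases and $W$ decreases in the direction of motion, so $P$ stays below $P(r_*)$. Since $P(0)=0$, the center is not reached within a distance $l$. Thus $u$ again changes by at least $c\epsilon l^2$.

In both cases $\epsilon^3\le C\delta$. The case $\tau-W<0$ is symmetric. $\square$

The lemma gives $h'<0$ for $r\ge1/2$. So the solution has a single surface $r_s=1+O(\delta)<9/8$. It also gives $h\le h_c+C\delta$, and therefore $0\le\tau<K$ by (\ref{trace}).

\subsection{Construction of the star}\label{sB}

We use an overshoot--undershoot argument of the kind introduced in Ref.~\cite{Coleman}. Follow the solution with $u(0)\in(u_K,u_1)$ until it first exits in one of two ways:
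\begin{itemize}
\item \emph{upward}, if $u=u_1$, or if $r\ge2$ and $P=Y>0$;
\item \emph{downward}, if $u=u_K$, or if $r\ge2$ and $P\le0$.
\end{itemize}
A solution that does not exit while $Y>0$ is called \emph{confined}.

Suppose that no exit has occurred up to $r=2$. From $r=9/8$ until an exit, $P$ is positive and decreasing, $u$ increases and $W$ decreases. Since $u$ gains at least $cP(5/4)$ between $9/8$ and $5/4$, we have $P(5/4)\le C\delta$. For $r\ge2$ we have $ru'<1$, so (\ref{sig}) gives $\sigma=\sigma(2)[1+O(\delta)]$. Integrating (\ref{P}) from $5/4$ now yields
\begin{equation}\label{ext1}
P\le C\delta,\qquad r^3W\le C\delta,\qquad \int_{3/2}^rs^2W\,ds\le C\delta\qquad(r\ge3/2).
\end{equation}

Put $\ell=V_1^{-1/2}\ge c\delta^{-1/2}$. Then $Y'=\sigma(2)[1-r^2/\ell^2+O(\delta)]$ for $2\le r\le2\ell$. Also $Y(2)\ge\sigma(2)\ge1$, because $\mu_0(1)<1$. It follows that
\begin{equation}\label{ext2}
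Y\ge cr\quad(2\le r\le3\ell/2),\qquad Y'\le-1\quad(r\ge3\ell/2),
\end{equation}
and that $Y$ vanishes before $r=2\ell$ unless the solution exits first.

Every exit persists under a small change of $u(0)$, for the following reasons.
\begin{itemize}
\item At $u=u_1$, Hopf's lemma gives $u'>0$. It applies to $u_1-u\ge0$ because $\tau\ge0$ and $W$ is locally Lipschitz in $u$.
\item At $u=u_K$ we have $P'<0$. A tangency would be a strict local maximum of $u$, which is impossible for an approach from above.
\item At $P=0$, $r\ge2$, we have $P'<0$. The remaining case, $P(2)<0$, is an open condition.
\item The equality $P=Y$ requires $Y\le C\delta$, and hence $r>3\ell/2$. There $(P-Y)'=\sigma(r^2V-1-r^2W/6)>0$.
\end{itemize}
The two kinds of exit thus define disjoint open sets of initial values. Since $u''(0)=[\tau(0)-W(0)]/18$, values near $u_1$ exit upward and values near $u_K$ exit downward. By connectedness a confined solution exists.

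For a confined solution, $Y$ and $P$ vanish together at some $r_h\in(3\ell/2,2\ell)$. Moreover,
\begin{equation}\label{ext3}
\sigma\asymp1,\qquad Y\asymp r(1-r/r_h),\qquad 0\le u'\le C\delta/r^2\qquad(2\le r<r_h).
\end{equation}
For $r\le3\ell/2$ the last bound follows from (\ref{ext1}) and (\ref{ext2}). For larger $r$ use $P=\int_r^{r_h}s^2\sigma W\,ds/6\le C\delta(r_h-r)/r$.

By (\ref{ext1}), the estimate (\ref{track}) now holds on all of $[0,2]$. Hence, for any fixed $r_0<1$ and small enough $\delta$,
\begin{equation}\label{heavy}
|u'|\le C\delta^{1/3}r,\quad h'\le-cr\quad\text{on }[0,2],\qquad W\ge c(r_0),\quad V_{uu}\ge c(r_0)/\delta\quad\text{on }[0,r_0].
\end{equation}
In particular the pressure is largest at the center.

\emph{The horizon.} Near $r_h$, with $r_\theta=r_h+\theta(r-r_h)$,
\begin{equation}
ru'=\frac{\int_0^1(-r^2\sigma W/6)(r_\theta)\,d\theta}{\int_0^1[\sigma(1-r^2V)](r_\theta)\,d\theta},\qquad \sigma'=3r\sigma u'^2 .
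\end{equation}
The denominator is bounded away from zero. The integrated system is therefore a contraction for continuous $(u,\sigma)$ on a two-sided neighborhood of $r_h$. If $(u,\sigma)$ is $C^k$, these equations show that it is $C^{k+1}$. So the solution is smooth across $r_h$ in Eddington--Finkelstein coordinates, and $N'(r_h)<0$. The confined solution is a star.

\emph{Beyond the horizon.} Here $N<0$ and $r^2V>1$. The function $\mathcal E=V-V_1+3|N|u'^2$ obeys
\begin{equation}\label{E}
\mathcal E'=\frac{3u'^2}r\big(1-r^2V+3N+3r^2Nu'^2\big)\le-\frac{9|N|u'^2}r .
\end{equation}
By (\ref{ext1}), $R(r_h)-R_1\le C\delta R_1$ and $\mathcal E(r_h)\le C\delta^2V_1$. We also have
\begin{equation}\label{VR}
V-V_1=\int_{R_1}^R\frac{(2f-Rf_R)f_{RR}}{2f_R^3}\,dR .
\end{equation}
Since $f_{RRR}\le0$, this is at most $Cf_{RR}(R_1)(R-R_1)^2$ for $R\ge R_1$, and at least $cf_{RR}(R_1)(R-R_1)^2$ for $R\le R_1$. So (\ref{E}) keeps $|R-R_1|\le C\delta R_1$. Together with (\ref{track}) and (\ref{ext1}), this proves (\ref{Rbound}).

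Equation (\ref{mu}) now gives $(r|N|)'=r^2V_1[1+O(\delta^2)]-1$. Hence the solution exists for all $r$, and $|N|\asymp V_1r^2$ for $r\ge2r_h$. In the variable $s=\ln r$, (\ref{E}) shows that $u_s$ is bounded and square integrable, so $\sigma$ converges. Equation (\ref{P}) reads
\[
u_{ss}+\frac{r^2V-1}{|N|}\,u_s=\frac{r^2}{6|N|}\,W .
\]
Thus $u_{ss}$ is bounded, and so $u_s\to0$. If $W$ did not tend to zero, $u_s$ would change by a fixed amount on arbitrarily late unit intervals. Therefore $R\to R_1$ and $N/r^2\to-V_1/3$, which is the stated asymptotic behavior.

The estimates (\ref{ext1}) and (\ref{ext3}) also express screening in the full nonlinear equations. For $2\le r\le r_h$ they give
\begin{equation}
N=1-\frac{\mu_0(1)}r-\frac{V_1r^2}3+O\Big(\frac\delta r\Big),\qquad \frac\sigma{\sigma(r_h)}=1+O\Big(\frac{\delta^2}{r^2}\Big),\qquad u=u(r_h)+O\Big(\frac\delta r\Big).
\end{equation}

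\subsection{Uniqueness}\label{sC}

\emph{Every star is confined.} Write $\tilde g=-A\,dt^2+A^{-1}dx^2+r^2d\Omega^2$ with $0\le x\le x_h$. This form is valid up to the horizon whether or not $r$ is monotonic. Where $r_x>0$ we have $\sigma=1/r_x$. In this coordinate
\[
P=r^2Au_x,\qquad Y=rAr_x,\qquad P_x=r^2(\tau-W)/6,\qquad P(0)=P(x_h)=0 .
\]
Multiply the equation for $P$ by $(u-u_1)_+$ and by $(u_K-u)_+$, and integrate by parts. Since $0\le\tau<K$, we get $u_K\le u\le u_1$.

By Lemma~1 the star therefore coincides with one of the solutions of Sec.~\ref{sB}. It cannot reach $u_1$ or $u_K$, because it would cross them. It cannot have $P\le0$ at a point with $r\ge2$, because then $P(x_h)<0$.

It remains to exclude a first exit with $P=Y$, at $x=x_*$ and $r=r_*>3\ell/2$. In vacuum,
\[
r_{xx}=-3ru_x^2,\qquad (r^2A_x)_x=-2r^2V .
\]
While $r$ increases beyond $r_*$, $Y$ is positive and $dY/dr\le-1$. Since $Y(x_*)<1$ and $r$ is concave, $r\le r_*+1$ on $[x_*,x_h]$. At $x_*$ we have $N\le C\delta$ and $ru'=1$, so
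\[
A_x=\frac\sigma r\,(1+2N-r^2V)\le-\frac1{r_*}.
\]
Hence $r^2A_x\le-r_*$ on $[x_*,x_h]$. Also $P\ge0$ there, so $W\le W(x_*)$. Integrating back from the horizon gives
\[
A(x_*)\ge\frac{r_*(x_h-x_*)}{(r_*+1)^2},\qquad P(x_*)\le\tfrac16(r_*+1)^2W(x_*)(x_h-x_*).
\]
Then $P/Y=\sigma P/(r_*A)\le Cr_*^2W(x_*)\le C\delta$ at $x_*$, which is a contradiction.

\emph{Two confined solutions coincide.} Mark the second solution with a hat, and let $\Delta$ denote the hatted quantity minus the unhatted one. Put $v=\Delta u$ and $D=\Delta P$, and suppose that $v(0)>0$. Then
\begin{equation}\label{diff}
r\hat Yv'=D-ru'\Delta Y,\qquad D'=\frac{r^2}6\big[\sigma(W-\hat W)-\hat W\Delta\sigma+\Delta(\sigma\tau)\big].
\end{equation}
While $v>0$, (\ref{V}) gives $W-\hat W\ge\hat Wv/\delta$. We show that $D$ stays positive and cannot satisfy the horizon condition.

On $[0,2]$, subtract the two copies of (\ref{mu}), (\ref{h}) and (\ref{nu}), and argue as in Lemma~1, using $|u'|,|\hat u'|\le Cr$. The differences of $\mu/r^3$, $\nu$, $h$, $\sigma$ and $Y/r$ are then at most $C(v(0)+\int_0^r|v'|)$. This equals $Cv(r)$ as long as $v'\ge0$.

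On such an interval put $q=D/v$. While $q\ge0$, (\ref{heavy}) and (\ref{diff}) give
\begin{equation}\label{ricc}
q'\ge r^2b-Cq\,(q/r^2+r),\qquad \hat Yv'/v\ge(q-C\delta^{1/3}r^3)/r ,
\end{equation}
where $b=D'/(r^2v)$. Fix $r_0\in[1/2,1)$. On $[0,r_0]$ we have $b\ge c(r_0)/\delta-C$. On $[r_0,2]$ we have $b\ge-\epsilon$, where $\epsilon$ is as small as we wish if $r_0$ is close to 1 and $\delta$ is small. Indeed, $\rho$, $p$, $d\rho/dh$ and $\hat W$ are all small there. The constant $C$ in (\ref{ricc}) does not depend on $r_0$.

Near the center the large value of $b$ gives $q>r^3$ and $v'>0$. On $[0,r_0]$ the barrier $q=r^3$ cannot be crossed, since on it $q'>3r^2$. On $[r_0,2]$, wherever $0\le q\le1$, we have $q'\ge-4\epsilon-C_1q$ with $C_1$ independent of $r_0$. As $q(r_0)\ge1/8$, this gives $q\ge e^{-2C_1}/8-8\epsilon$.

Choose $\epsilon=e^{-2C_1}/128$, then $r_0$, and then $\delta$. We obtain $q\ge cr^3$, and the second inequality in (\ref{ricc}) keeps $v'>0$. The argument thus extends to $r=2$, where $D(2)\ge cv(2)>0$.

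For $2\le r<r_e=\min(r_h,\hat r_h)$ we make the bootstrap assumption
\begin{equation}\label{boot}
D>0,\qquad r\max(u',\hat u')\,|\Delta Y|\le D/2 .
\end{equation}
It holds at $r=2$, and it gives $0<v'\le2D/(r\hat Y)$. By (\ref{sig}) and (\ref{ext3}), $|\Delta\sigma|\le Cv$. Hence $\hat W|\Delta\sigma|\le C\delta(W-\hat W)$, and
\[
D'\ge cr^2(W-\hat W)\ge0 .
\]
Also $|\Delta V|\le Wv\le3\delta(W-\hat W)$, and $r^2V\le C$ for both solutions. So (\ref{Y}) gives
\[
|\Delta Y|\le Cv(2)+C\int_2^rv\,ds+C\delta D .
\]
Since $D$ is nondecreasing, (\ref{ext3}) yields
\[
\int_2^rv\,ds\le rv(2)+CD(r)\int_2^r\frac{r-s}{s^2(1-s/\hat r_h)}\,ds\le CrD(r),
\]
where we used $r-s\le r(1-s/\hat r_h)$. Thus $|\Delta Y|\le CrD$, and
\[
r\max(u',\hat u')\,|\Delta Y|\le C\delta D .
\]
This improves (\ref{boot}), which therefore holds up to $r_e$, with $D(r_e)\ge D(2)>0$.

At $r_e$ one of $Y$ and $\hat Y$ vanishes. Hence $D=r(\hat Y\hat u'-Yu')$ is at most $r\max(u',\hat u')|\Delta Y|\le D/2$. This contradiction proves Theorem~1(a).

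\subsection{Radial perturbations}\label{sD}

Keep the form (\ref{metric}) and let the functions depend on $t$. Let $4\pi B(t,r)$ be the baryon number inside radius $r$. The baryon densities for $\tilde g$ and $g$ are
\[
\tilde n=r^{-2}\big[NB'^2-\dot B^2/(\sigma^2N)\big]^{1/2},\qquad n=e^{-3u}\tilde n .
\]
Regard $\rho$ as a function of $n$, and put $\varepsilon(u,\tilde n)=e^{4u}\rho(n)$. The action divided by $4\pi$ is
\begin{equation}\label{action}
\int dt\,dr\;\sigma\Big\{\mu'-r^2\Big[\varepsilon+V+3Nu'^2-\frac{3\dot u^2}{\sigma^2N}\Big]\Big\}.
\end{equation}
Its variation gives the $tt$ and $rr$ equations, the scalar equation and the Euler equation.

For static fields write the integrand as $\sigma[\mu'-E(r,\mu,B',u,u')]$. The equilibrium satisfies
\[
\sigma'=-\sigma E_\mu,\qquad (\sigma E_{B'})'=0\ \text{ in the fluid},\qquad (\sigma E_{u'})'=\sigma E_u .
\]
Let $k$, $\eta$, $v$ and $\varrho$ now be the Eulerian perturbations of $\mu$, $B$, $u$ and $\rho$. Baryon conservation gives $\eta=0$ at the center and for $r\ge r_s$. By the three identities above, the linearized constraint $k'=E_\mu k+E_{B'}\eta'+E_uv+E_{u'}v'$ integrates to
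\begin{equation}\label{k}
k=j+6r^2Nu'v,\qquad j=\sqrt N\,\varepsilon_{\tilde n}\,\eta .
\end{equation}
The time derivative of (\ref{k}) is the linearized $tr$ equation. The angular equations follow from the Bianchi identity.

Along a straight line in $(\mu,B)$, the first and second derivatives of the static $\tilde n$ are
\[
\tilde n_1=\frac{\sqrt N\eta'}{r^2}-\frac{\tilde nk}{2rN},\qquad \tilde n_2=-\frac{k\tilde n_1}{rN}-\frac{3\tilde nk^2}{4r^2N^2}.
\]
We have $\tilde n\varepsilon_{\tilde n}=\varpi$, and we set $\psi=\varepsilon_{\tilde n}\tilde n_1=e^{4u}\varrho+3\varpi v$. Let $w=d\rho/dh$, evaluated on the background, and write $\varrho=\sqrt w\,\zeta$. Since $\sigma j/\eta$ is constant, the formula for $\tilde n_1$ becomes
\begin{equation}\label{j}
j'+3ru'^2j=r^2\big[e^{4u}\sqrt w\,\zeta+3\varpi(1+ru')v\big],\qquad j(0)=0 .
\end{equation}
A perturbation is thus a pair $X=(\zeta,v)$ subject to the single condition $j(2)=0$.

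In the second-order part of (\ref{action}), the perturbation of $\sigma$ multiplies the linearized constraint. After (\ref{k}) is imposed, what remains is $\frac12\int dt\,[\mathcal K(\dot X)-\mathcal Q(X)]$. Here
\begin{equation}
\mathcal K=\mathcal K_F+\mathcal K_S=\int_0^{r_s}\frac{j^2\,dr}{\sigma N^2r^2\varpi}+\int_0^{r_h}\frac{6r^2v^2\,dr}{\sigma N},
\end{equation}
and $\mathcal Q$ is the integral of $\sigma$ times the Hessian of $E$:
\begin{equation}\label{Q}
\mathcal Q=\int_0^{r_h}\sigma r^2\Big\{e^{4u}\big[\zeta^2+2\sqrt w\,\zeta v+(7\rho-9p)v^2\big]-\frac{\psi k}{rN}-\frac{3\varpi k^2}{4r^2N^2}+6Nv'^2+V_{uu}v^2-\frac{12u'kv'}r\Big\}dr .
\end{equation}

Dropping the scalar field and using the TOV background gives Chandrasekhar's problem in Eulerian variables (compare Refs.~\cite{HTWW,HLR,HL}). Its forms are $\mathcal K_0$, the TOV version of $\mathcal K_F$, and
\begin{equation}
\mathcal Q_0(\zeta)=\int\sigma_0r^2\Big[\zeta^2-\frac{\sqrt{w_0}\,\zeta j_0}{rN_0}-\frac{3\varpi_0j_0^2}{4r^2N_0^2}\Big]dr,\qquad j_0(r)=\int_0^rs^2\sqrt{w_0}\,\zeta\,ds ,
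\end{equation}
with the condition $j_0(2)=0$.

\subsection{Counting the growing modes}\label{sE}

The two stars have different radii. To compare them we let $\zeta$ range over all of $L^2((0,2),r^2dr)$. The part of $\zeta$ outside a star enters only through the positive term $\zeta^2$, so it changes neither the index nor the kernel. Define
\[
\|\zeta\|^2=\int_0^2\sigma_0r^2\zeta^2dr,\qquad \|v\|_*^2=\int_0^{r_h}\sigma r^2(6Nv'^2+V_{uu}v^2)\,dr,\qquad \|X\|^2=\|\zeta\|^2+\|v\|_*^2 .
\]
The term $V_{uu}v^2$, on which we have no uniform upper bound, is part of the norm. We show that every coupling between the scalar and the fluid is small in this norm.

By (\ref{heavy}), $V_{uu}\ge1$ on $[0,1/2]$. Hence $v^2\le C\|v\|_*^2$ at some point of $[1/4,1/2]$. By (\ref{ext3}), $N(r)\int_2^rds/(s^2N)\le C$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{v1}
\int_0^2r^2v^2dr\le C\|v\|_*^2,\qquad Nv^2\le C\|v\|_*^2\quad(r\ge1/4).
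\end{equation}
Furthermore,
\begin{equation}\label{v2}
\int_0^2r^2(w+\varpi)v^2dr=o(1)\|v\|_*^2 .
\end{equation}
Indeed, the part over $[0,r_0]$ is at most $C(r_0)\delta\|v\|_*^2$ by (\ref{heavy}). On $[r_0,2]$ the weight is arbitrarily small when $r_0$ is close to 1, and (\ref{v1}) applies.

On $[0,2]$ the functions $\sigma$, $N$, $\varpi$ and $\sqrt w$ converge uniformly to their TOV values, and $u,u'\to0$. From (\ref{k}), (\ref{j}), (\ref{v1}) and (\ref{v2}) we obtain, on this interval,
\begin{gather}
|j_0|\le Cr^{3/2}\|\zeta\|,\qquad |j-j_0|\le o(1)\,r^{3/2}\|X\|,\label{jj}\\
\|(k-j_0)/r\|_{L^2(dr)}+\|r(\psi-\sqrt{w_0}\,\zeta)\|_{L^2(dr)}=o(1)\|X\| .
\end{gather}
With (\ref{v2}), these bounds replace the fluid terms of (\ref{Q}) by $\mathcal Q_0(\zeta)$, up to an error $o(1)\|X\|^2$. They also show that the last term of (\ref{Q}) contributes $o(1)\|X\|^2$ on $[0,2]$.

On $[2,r_h]$ we have $k=6r^2Nu'v$. By (\ref{ext3}) and (\ref{v1}), the last term is then bounded by
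\[
72\int_2^{r_h}\sigma r^3Nu'^2|vv'|\,dr\le C\delta^2\int_2^{r_h}r^{-2}\,|\sqrt Nv|\,|r\sqrt Nv'|\,dr\le C\delta^2\|v\|_*^2 .
\]
Consequently
\begin{equation}\label{split}
\mathcal Q(X)=\mathcal Q_0(\zeta)+\|v\|_*^2+o(1)\|X\|^2 .
\end{equation}

Let $H$ and $H_0$ be the hyperplanes $j(2)=0$ and $j_0(2)=0$. Fix $X_e=(\zeta_e,0)$, supported in $[0,1/2]$, with $j_0(2)=1$. Projection along $X_e$ is a bijection $\Pi:H_0\to H$. It leaves $v$ unchanged, and $\|\Pi X-X\|=o(1)\|X\|$ by (\ref{jj}).

The kinetic form needs care at the surface, where $\varpi$ vanishes. For $r\ge1/2$ we have $\int_r^{r_s}w\,ds\le C\rho(r)$, because $h'\le-c$. Integrating (\ref{j}) inward from $r_s$ therefore gives $j^2\le C\varpi\|X\|^2$ on $H$. So the integrand of $\mathcal K_F$ is bounded by $C\|X\|^2$ up to the surface. The same holds for $\mathcal K_0$ on $H_0$.

The layer $r>r_0$ thus contributes arbitrarily little to either form, and (\ref{jj}) compares them on $[0,r_0]$. For each fixed $\gamma\ge0$ and for $X\in H_0$ we conclude that
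\begin{equation}\label{main}
(\mathcal Q+\gamma^2\mathcal K)(\Pi X)=(\mathcal Q_0+\gamma^2\mathcal K_0)(\zeta)+\|v\|_*^2+\gamma^2\mathcal K_S(v)+o(1)\|X\|^2 .
\end{equation}

Since $\mathcal Q_0\ge\frac12\|\zeta\|^2-C\int_0^2j_0^2r^{-2}dr$, (\ref{jj}) and (\ref{split}) imply $\mathcal Q+C\mathcal K\ge c\|X\|^2$ on $H$. Also $|\mathcal Q|\le C\|X\|^2$. Thus $\mathcal Q$ is a closed, semibounded, densely defined form on the Hilbert space of pairs $(j,v)$ with $\mathcal K<\infty$. It defines a self-adjoint operator $L$, and the linearized equations read $\ddot X+LX=0$.

A growing mode is an eigenfunction of $L$ with eigenvalue $-\gamma^2<0$. Near the horizon it behaves as $e^{\gamma(t-r^\star)}$, where $r^\star$ is the tortoise coordinate. This is the condition for regularity on the future horizon.

The map $\zeta\mapsto j_0/r$ into $L^2((0,2),dr)$ is Hilbert--Schmidt. With the surface bound above, this shows that $\mathcal Q_0+\gamma^2\mathcal K_0$ is $\|\zeta\|^2$ plus a compact form. Suppose that $-\gamma^2$ is not an eigenvalue of Chandrasekhar's problem, and that $d$ eigenvalues lie below it. On the space $j_0(2)=0$ the form is then at most $-c_\gamma\|\zeta\|^2$ on a subspace of dimension $d$. It is at least $c_\gamma\|\zeta\|^2$ on a complement. Here $c_\gamma>0$ does not depend on $f$.

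Assign all the $v$ directions to the complement. For small $\delta$, (\ref{main}) shows that $\mathcal Q+\gamma^2\mathcal K$ is negative definite on a subspace of dimension $d$ and coercive on a complement. Such a form has no kernel. By the min--max principle, the spectrum of $L$ below $-\gamma^2$ consists of exactly $d$ eigenvalues.

Taking $\gamma=0$ gives the count in Theorem~1(b). Taking $\gamma$ just above and just below each GR growth rate gives the convergence of the rates. If $n_u=0$, then $\mathcal Q\ge c\|X\|^2$, and conservation of $\mathcal K(\dot X)+\mathcal Q(X)$ yields, for all $t$,
\begin{equation}
\mathcal K(\dot X(t))+\|X(t)\|^2\le C\big[\mathcal K(\dot X(0))+\|X(0)\|^2\big].
\end{equation}
This completes the proof of Theorem~1.

\subsection{Limits of the result}

First, the sign in (\ref{trace}) cannot be relaxed. Suppose that $\rho-3p<0$ for some $h\in(0,h_c]$, and that a star with $R\in J$ exists. The maximum principle of Sec.~\ref{sC} still gives $W\le K$, while $W\ge-R_1$ on $J$. Lemma~1 does not use (\ref{trace}), so it applies and gives $\tau\ge-C\delta^{1/3}$ throughout the fluid. This is false for small $\delta$. Such a star must therefore leave the range $J$, in agreement with the descreening found numerically in Refs.~\cite{BL,AM,DBB}.

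Second, linear stability does not protect the star against all small finite perturbations. The mechanism is Frolov's~\cite{Frolov}. It has been studied in a homogeneous approximation~\cite{Reverberi} and seen in simulations~\cite{Guo}. The following statement concerns the full equations near the star.

\begin{theorem}
In the setting of Theorem~1, let $R_2=\infty$, and suppose that the limit $\mathcal B$ of (\ref{VR}) as $R\to\infty$ satisfies $\mathcal B\le\delta^2$. Then, for small $\delta$, one can add to the data of the star a smooth scalar velocity of size $O(\delta)$, supported in $2<r<5$, with the following effect. The mass changes by $O(\delta^2)$, and $R$ diverges in finite time on a sphere that is not trapped.
\end{theorem}

For Starobinsky's model $\mathcal B$ is of order $\lambda^{-2\beta}R_1$. The hypothesis therefore holds once $\delta$ is multiplied by a constant that depends on $\beta$. The Hu--Sawicki model is similar.

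\noindent\emph{Proof.} Let $a=M\delta$, with $M$ a large constant. Let $\chi(r)$ be a fixed cutoff function, supported in $(2,5)$ and equal to 1 on $[3,4]$. On the slice $t=0$ keep $u(r)$ and the fluid, and give $u$ the normal derivative $-a\chi$. The momentum constraint is solved by an extrinsic curvature whose only nonzero component is the radial one, of modulus $3ra|\chi u'|$. The Hamiltonian constraint is (\ref{mu}) with the extra term $3r^2a^2\chi^2$. It changes $\mu$ by $O(a^2)$.

In the domain of dependence of the vacuum shell $3\le r\le4$, write $\tilde g=e^{2\omega}(-dt^2+dz^2)+r^2d\Omega^2$, with $\omega=0$ at $t=0$. The base of this triangle has length at least 1. With $\partial_\pm=\partial_t\pm\partial_z$, the evolution equations are
\begin{align*}
\partial_+\partial_-(r^2)&=-2e^{2\omega}(1-r^2V),\\
\partial_+\partial_-\omega&=(e^{2\omega}+\partial_+r\,\partial_-r)/r^2-3\,\partial_+u\,\partial_-u,\\
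\partial_+\partial_-u&=e^{2\omega}W/6-(\partial_+r\,\partial_-u+\partial_-r\,\partial_+u)/r .
\end{align*}
The constraints propagate by the Bianchi identity. Initially $\partial_\pm r=\pm\sqrt N$ and $\partial_\pm\omega=O(a\delta)$. By (\ref{ext3}), also $\partial_\pm u=-a+O(\delta)$.

For $t\le4/M$ assume the bounds
\[
-2a\le\partial_\pm u\le-a/2,\qquad |\omega|,\ |\partial_\pm\omega|,\ |\partial_\pm r|\le2,\qquad 2\le r\le5 .
\]
Since $V\le V_1+\mathcal B$, the right sides of the first two equations are bounded. The bounds on $r$ and $\omega$ therefore improve when $M$ is large. Along each characteristic $u$ decreases at a rate of at least $a/2$, so $\int W\,dt\le2\mathcal B/a$. Hence $\partial_\pm u$ changes by at most
\[
C(\mathcal B/a+a/M)\le Ca/M ,
\]
and the bound on $\partial_\pm u$ improves as well.

The system is semilinear. Its solution thus stays smooth as long as $u$ stays away from the value $u_\infty$ that corresponds to $R=\infty$. But $u-u_\infty\le2\delta$ initially, and $u_t\le-a/2$. So $u$ reaches $u_\infty$ at some point by the time $t=4/M$, and $R$ diverges there. Up to that time $\partial_\pm r=\pm\sqrt N+O(1/M)$, with $N$ the initial value, and $\partial_\pm u=O(\delta)$. The physical areal radius $e^ur$ therefore still increases along outgoing rays and decreases along ingoing ones. $\square$

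\section{Conclusions}

For matter with $\rho>3p$, a sufficiently screened $f(R)$ dark energy model has exactly one regular star at a given central pressure. Away from zero modes, this star is radially stable precisely when the TOV star is. The threshold $\delta_0$ is independent of $f$, and the de Sitter curvature can be arbitrarily small. The hierarchy of scales that obstructed the integrations of Refs.~\cite{JPS,GS} is therefore covered. Theorem~2 shows that the concern of Refs.~\cite{Frolov,KM} remains valid dynamically. In the Starobinsky and Hu--Sawicki models, a perturbation carrying a fraction $O(\delta^2)$ of the stellar mass reaches infinite curvature.

We have not computed $\delta_0$, so we do not certify particular numerical values of the model parameters. The examples of Ref.~\cite{JPS}, with $1-f_R$ of order unity and an incompressible fluid, lie outside our hypotheses. Nonradial perturbations, nonlinear stability at fixed $f$, and the stability of stars with descreened cores are not settled here.

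\end{document}
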